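# Exact bound on the pseudogap from the quasicondensate of a quenched Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact inequality between the quasi-condensate number $N_0$ of a Fermi gas and its single-particle spectrum. Up to an explicit Pauli-blocking correction, each quasi-condensed pair lowers the thermal spectral weight at the chemical potential by at least two, relative to free fermions with the same occupations. This holds for any interaction and trap, above and below $T_{\rm c}$, and the factor two is optimal. The cases of equality show that a nonzero $N_0$ alone does not imply a dip in the spectrum. For a lattice gas cooled through $T_{\rm c}$ by a particle reservoir, the inequality persists in real time. Its mean error falls as $t_{\rm ramp}^{-1/2}$, down to a floor set by the frequency resolution.

---

Fermions with a strong attraction can pair before they become superfluid. Such pairs are expected to remove single-particle states from the vicinity of the chemical potential, producing a pseudogap above the transition temperature $T_{\rm c}$ [1]. The number of pairs and the spectrum are, however, different kinds of observable. The first is an equal-time correlation, while the second is dynamical. How much one says about the other has been a central question in the BCS-BEC crossover.

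Liu *et al.* [2] followed the number $N_0$ of low-momentum pairs in $^6$Li during a cooling ramp, together with the vortices that the ramp creates. They found $N_0\neq0$ above $T_{\rm c}$ at unitarity and on the BEC side, and took this as evidence of a pseudogap. The inference used an approximate pairing fluctuation theory, rescaled and shifted to match the data, and an assumption of quasi-equilibrium. Since then the pseudogap has been measured spectroscopically [3] and studied with Monte Carlo [4] and refined $T$-matrix calculations [5], and the vortex scaling has been measured in a uniform gas [6]. The link from $N_0$ to the spectrum has remained approximate. The rigorous bounds on pair numbers by Yang [7], Bell [8] and Christiansen [9] involve only equal-time quantities. Exact spectral formulas for the quantum Fisher information [10,11] have been directed at entanglement. We know of no exact bound on the fermionic spectrum in terms of $N_0$.

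Here, we prove such a bound and show that it is sharp. It requires neither long-range order nor an approximation to the self-energy. We then extend it to a quench, for which the required form of quasi-equilibrium is derived from a master equation. Our results concern the pseudogap claim of Ref. [2] and its quasi-equilibrium assumption. They do not address the Kibble-Zurek exponent.

We set $\hbar=k_B=1$ and consider any $M$ orthonormal fermion modes $c_i$, where $i$ includes spin. They may be all the modes of the system or a subset, such as a momentum shell. No constant below depends on $M$, so a cutoff can be removed at the end. Let $\gamma_{ik}=\langle c_k^\dagger c_i\rangle$, $\hat N=\sum_ic_i^\dagger c_i$ and $N=\langle\hat N\rangle$. The quasi-condensate is counted in a set of orthonormal pair states,

$$
B_\alpha^\dagger=\frac12\sum_{ij}\phi^\alpha_{ij}c_i^\dagger c_j^\dagger,\qquad \hat N_0=\sum_\alpha B_\alpha^\dagger B_\alpha ,\qquad N_0=\langle\hat N_0\rangle ,
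\tag{1}
$$

where the matrices $\phi^\alpha$ are antisymmetric and $\frac12{\rm Tr}\,\phi^{\alpha\dagger}\phi^\nu=\delta_{\alpha\nu}$. For example, $\alpha$ may run over center-of-mass momenta $q<\Lambda$ at a fixed internal wave function. This describes the molecular projection measurement in the sudden approximation [12]. Pauli blocking among these states is measured by

$$
\kappa=\|P\|,\qquad P=\sum_\alpha\phi^\alpha\phi^{\alpha\dagger}.
$$

A similar overlap parameter appears in Ref. [13]. It is small when the momentum window is narrow compared with the inverse pair size.

In equilibrium the state is the grand-canonical $\rho\propto e^{-\beta K}$, with $K=H-\mu\hat N_{\rm tot}$ and $\beta=1/T$. The Hamiltonian is arbitrary, and may include a trap or other species. With $E_a$ and $p_a$ the eigenvalues of $K$ and $\rho$, the spectral function summed over the $M$ modes is

$$
A(\omega)=\sum_{i,a,b}(p_a+p_b)\,|\langle a|c_i|b\rangle|^2\,\delta(\omega-E_b+E_a).
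$$

Writing $f(\omega)=1/(e^{\beta\omega}+1)$ and $w(x)=x(1-x)$, we compare the two quantities

$$
W=\int d\omega\,A(\omega)\,w(f(\omega)),\qquad D={\rm Tr}\,\gamma(1-\gamma).
\tag{2}
$$

The thermal spectral weight $W$ is $T$ times the thermally smeared density of states at $\mu$. It is the quantity that a pseudogap suppresses. In a uniform gas, $D=\sum_{\mathbf k\sigma}n_{\mathbf k\sigma}(1-n_{\mathbf k\sigma})$ is fixed by the momentum distribution. For the eigenmodes of an ideal gas, $W=D$.

Our main equilibrium result is that, for every $H$, $\mu$ and $T>0$,

$$
\boxed{\,W+2N_0\le D+\kappa(3+\kappa)N .\,}
\tag{3}
$$

A more precise form is

$$
D-W\ge\frac{4(N_0-N_{\rm HF})^2}{2N_0+\kappa(1+\kappa)N},
\tag{4}
$$

where $N_{\rm HF}=\frac12\sum_\alpha{\rm Tr}(\gamma\phi^\alpha\gamma^{T}\phi^{\alpha\dagger})$ is the Hartree-Fock value of $N_0$. Since $0\le\gamma^T\le1$, it satisfies $0\le 2N_{\rm HF}\le{\rm Tr}\,\gamma P\le\kappa N$.

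We first express $D-W$ as a squared length. For later use, let $\rho=\sum_ap_a|a\rangle\langle a|$ be any state with all $p_a>0$. Define an inner product on operators, and a linear map $F$, by

$$
(X,X')=\langle\{X^\dagger,X'\}\rangle=\sum_{ab}(p_a+p_b)X_{ab}^*X'_{ab},\qquad (FX)_{ab}=\frac{p_b}{p_a+p_b}X_{ab}.
\tag{5}
$$

The map $F$ is self-adjoint and lies between 0 and 1. It obeys

$$
(X,FX')=\langle X^\dagger X'\rangle,\qquad (X,(1-F)X')=\langle X'X^\dagger\rangle .
\tag{6}
$$

For families of operators such as $c=(c_i)$, the inner product includes a sum over $i$. Set $W_\rho=(c,w(F)c)$. In a Gibbs state $p_b/(p_a+p_b)=f(E_b-E_a)$, so $W_\rho=W$. This is the only place where equilibrium enters.

The $c_i$ are orthonormal under Eq. (5), and $(c_k,Fc_i)=\gamma_{ik}$. Therefore $R_i=Fc_i-\sum_k\gamma_{ik}c_k$ is orthogonal to every $c_k$. Since $\|Fc\|^2=N-W_\rho$,

$$
\|R\|^2=\|Fc\|^2-{\rm Tr}\,\gamma^2=D-W_\rho .
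\tag{7}
$$

By Eq. (6), the overlap of $R$ with any trial operator is an equal-time correlation. Any such overlap thus gives an upper bound on $W_\rho$.

To bring in the quasi-condensate, we choose the trial operator

$$
Y_i=[c_i,\hat N_0]=\sum_\alpha d_{i\alpha}^\dagger B_\alpha,\qquad d_{i\alpha}^\dagger=[c_i,B_\alpha^\dagger]=\sum_j\phi^\alpha_{ij}c_j^\dagger .
$$

It removes a low-momentum pair and puts one of the two atoms back. From $\sum_ic_i^\dagger Y_i=2\hat N_0$ and $\{Y_i^\dagger,c_k\}=\sum_\alpha d_{k\alpha}^\dagger d_{i\alpha}$, we obtain

$$
(Y,R)=2N_0-\sum_{ik\alpha}\gamma_{ik}\langle d^\dagger_{k\alpha}d_{i\alpha}\rangle=2(N_0-N_{\rm HF}).
\tag{8}
$$

The norm of $Y$ can be controlled because three-body terms cancel in the anticommutator of cubic operators. This idea is due to Bell [8]. Christiansen [9] used it to bound the squared Hilbert-Schmidt norm of the two-body cumulant by $5ND$. The new ingredients here are Eq. (7), which replaces $D$ by $D-W$, and a norm estimate that is sharp for many pair modes at once.

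Let $Q_{\alpha\nu}=\sum_id_{i\alpha}^\dagger d_{i\nu}$, so that $Q_{\alpha\nu}^\dagger=Q_{\nu\alpha}$. The anticommutation relations give

$$
\sum_i\{d_{i\alpha},d_{i\nu}^\dagger\}=2\delta_{\alpha\nu},\qquad
\sum_\nu\{d_{i\nu},d_{m\nu}^\dagger\}=P_{mi},\qquad
[B_\alpha,B_\nu^\dagger]=\delta_{\alpha\nu}-Q_{\nu\alpha}.
$$

Also, $d$ commutes with $B$. Summing over all indices in each term, these relations yield

$$
\begin{aligned}
Y_i^\dagger Y_i&=2\hat N_0-B_\nu^\dagger Q_{\alpha\nu}B_\alpha ,\\
Y_iY_i^\dagger&=B_\nu^\dagger Q_{\alpha\nu}B_\alpha+Q_{\alpha\alpha}-d_{i\alpha}^\dagger Q_{\nu\alpha}d_{i\nu},\\
d_{i\alpha}^\dagger Q_{\nu\alpha}d_{i\nu}&=d_{i\alpha}^\dagger d_{m\nu}^\dagger d_{m\alpha}d_{i\nu}
=Q_{\alpha\nu}Q_{\nu\alpha}-P_{mi}\,d_{i\alpha}^\dagger d_{m\alpha}.
\end{aligned}
$$

The last equality follows by moving $d_{i\nu}$ two places to the left. Adding the first two lines and inserting the third, we find

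$$
\sum_i\{Y_i^\dagger,Y_i\}=2\hat N_0+\sum_\alpha Q_{\alpha\alpha}+\sum_{im\alpha}P_{mi}\,d_{i\alpha}^\dagger d_{m\alpha}-\sum_{\alpha\nu}Q_{\alpha\nu}Q_{\alpha\nu}^\dagger .
\tag{9}
$$

The second term equals $\sum_{jl}P_{jl}c_j^\dagger c_l\le\kappa\hat N$. The third is at most $\kappa$ times the second, and the fourth is nonpositive. Hence

$$
\|Y\|^2\le2N_0+\kappa(1+\kappa)N .
\tag{10}
$$

The Cauchy-Schwarz inequality, with Eqs. (7), (8) and (10), proves Eq. (4). Using instead $\|R\|^2\ge2(Y,R)-\|Y\|^2$ and $2N_{\rm HF}\le\kappa N$ gives

$$
W_\rho\le U[\rho]\equiv D-2N_0+\kappa(3+\kappa)N .
\tag{11}
$$

This holds in every state with $p_a>0$, and in a Gibbs state it is Eq. (3).

Next, we show that the bound cannot be improved at leading order. Consider $M/2$ doublets with

$$
K=\sum_j\big[\xi_j(n_{j\uparrow}+n_{j\downarrow})-\Delta_j(c_{j\uparrow}^\dagger c_{j\downarrow}^\dagger+{\rm h.c.})\big],\qquad\Delta_j\ge0 .
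$$

Put $E_j=(\xi_j^2+\Delta_j^2)^{1/2}$ and $\tau_j=\tanh(\beta E_j/2)$. Each mode has occupation $\frac12(1-\xi_j\tau_j/E_j)$ and spectral weight only at $\pm E_j$. The pair amplitude is $u_j=\langle c_{j\downarrow}c_{j\uparrow}\rangle=\Delta_j\tau_j/2E_j$. It follows that $D-W=2\sum_ju_j^2$.

Now take one pair state, $B^\dagger\propto\sum_ju_jc_{j\uparrow}^\dagger c_{j\downarrow}^\dagger$. Wick's theorem gives $N_0=\sum_ju_j^2+N_{\rm HF}$. For a fixed distribution of $(\xi_j,\Delta_j)$ with nonzero pairing, $\kappa=\max_j u_j^2/\sum_ju_j^2=O(1/M)$. The two sides of Eq. (3) are then extensive and differ by $O(1)$, at every temperature.

Long-range order is not needed for this. Take many uncoupled cells of this kind, with one pair state per cell, and let the overall phase of the pairing field in each cell be a static thermal variable. These phases are independent and uniform, so pair correlations between cells vanish. Averaging over them leaves $W$, $D$ and $N_0$ unchanged, and Eq. (3) is saturated up to $O(1)$ per cell. The correction of order $\kappa N$ is also necessary. In a filled set of $M$ modes with one uniformly spread pair state, $W=D=0$ while $2N_0=2=\kappa N$.

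The same example shows what $N_0$ cannot reveal. For $\xi_j=0$,

$$
A(\omega)=\sum_j[\delta(\omega-\Delta_j)+\delta(\omega+\Delta_j)],
$$

which approaches any even line shape for a suitable distribution of $\Delta_j$. This includes a single Gaussian peak centered at $\mu$, for which $N_0$ is still extensive. As in gapless superconductivity [14], a nonzero $N_0$ therefore does not imply a dip. Moreover, giving the $\Delta_j$ relative phases lowers $N_0$ continuously to $O(1)$ without changing $A$ or $D$. For even spectra of half-filled modes, Eq. (3) is thus the only model-independent constraint between $N_0$ and the line shape as $M\to\infty$.

What $N_0$ does guarantee is a loss of spectral weight near $\mu$. Since $w(f)=1/[4\cosh^2(\omega/2T)]$, Eq. (3) implies

$$
\int_{-E}^{E}A(\omega)\,d\omega\le4\cosh^2(E/2T)\,\big[D-2N_0+\kappa(3+\kappa)N\big].
\tag{12}
$$

For a thin momentum shell at the Fermi surface, with pair states supported in the shell, define an effective gap by $\tanh^2(\Delta_{\rm eff}/2T)=M^{-1}\int A\tanh^2(\omega/2T)\,d\omega$. The right side equals $1-4W/M$, and $D\le M/4$. Therefore

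$$
\tanh^2\frac{\Delta_{\rm eff}}{2T}\ge\frac{8N_0-4\kappa(3+\kappa)N}{M}.
\tag{13}
$$

For a BCS state at $\xi=0$, $\Delta_{\rm eff}$ is the gap and Eq. (13) becomes an equality as $M\to\infty$. This is an exact counterpart of the approximate proportionality between the squared pseudogap and the pair density in pairing fluctuation theory [1].

To see the size of the correction, take a molecular wave function $\varphi(k)=\sqrt{8\pi a^3}/(1+k^2a^2)$ and the window $q<\Lambda$. Then $P$ is diagonal in momentum, and in a large volume

$$
\kappa=\sup_{\mathbf k}\int_{q<\Lambda}\frac{d^3q}{(2\pi)^3}\,\varphi(|\mathbf k-\mathbf q/2|)^2\le\frac{4}{3\pi}(\Lambda a)^3 .
$$

The energy cutoff $T/2$ used in Ref. [2] corresponds to $\Lambda=k_F\sqrt{T/T_F}$ for pairs of twice the atomic mass. It gives $\kappa<0.04$ at $k_Fa=1$ and $T=0.2\,T_F$.

A uniform ideal gas at $T\ll T_F$ has $W/N\simeq3T/2T_F$. A depletion below this value is certified once the right side of Eq. (11) falls below $3NT/2T_F$. If $N_0\to N/2$ in a window with $\Lambda a\to0$, then $D\le N$ forces $W/N\to0$, with or without superfluidity. At unitarity above $T_{\rm c}$, where $N_0/N$ is small, the guaranteed depletion is correspondingly small. Reference [2] does not report $D$, so we do not evaluate the bound on its data.

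We now turn to the quench. Consider a finite lattice with an arbitrary number-conserving Hamiltonian, and let the $c_i$ be all its modes. The parameters in $K(t)$ and the reservoir temperature $1/\beta(t)$ change smoothly during a time $t_{\rm ramp}$, starting from equilibrium. We model the cooling by exchange of atoms with the reservoir at a rate $\Gamma$, using the standard thermal master equation with a finite frequency resolution $\eta$ [15]:

$$
\dot\rho=-i[K,\rho]+\Gamma\sum_i\int d\omega\,\big\{(1-f)\,\mathcal D[J_{i\omega}]+f\,\mathcal D[J_{i\omega}^\dagger]\big\}\rho .
\tag{14}
$$

Here $\mathcal D[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$ and

$$
J_{i\omega}=\int\frac{ds}{\sqrt{2\pi}}\,g(s)\,e^{i\omega s}\,e^{iKs}c_ie^{-iKs},\qquad g(s)=(2\eta^2/\pi)^{1/4}e^{-\eta^2s^2},
$$

with $K$ and $f$ taken at time $t$. The interactions are kept exactly. All $p_a$ stay positive, because the evolution between jumps is invertible.

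The spectrum at time $t$ is $A(\omega,t)=\sum_i\langle\{J_{i\omega}^\dagger,J_{i\omega}\}\rangle$. It is the sum of the removal and addition spectra recorded by a Gaussian probe pulse [16]. In equilibrium it equals $A(\omega)$ broadened by a Gaussian of width $\eta$. We define $W(t)$ from it by Eq. (2), and average the equal-time side over the same pulse:

$$
U(t)=\int ds\,g(s)^2\,U\big[e^{-iKs}\rho(t)e^{iKs}\big].
$$

Our result for the quench is that there is a function $\mathcal E(t)\ge0$ with

$$
\boxed{\,\sqrt{W(t)}\le\sqrt{U(t)}+\tfrac12\sqrt{\mathcal E(t)},\qquad
\overline{\mathcal E}\le\frac{\Sigma}{\Gamma t_{\rm ramp}}+\eta^2\,\overline{\beta^2W}.\,}
\tag{15}
$$

The bar denotes the average over the ramp, and $\Sigma=2\int\|\partial_t(\beta K)\|\,dt$. For bounded short-range interactions, $\Sigma$ is at most proportional to the volume. It depends on the path of the ramp but not on its duration.

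To prove Eq. (15), we apply Eq. (5) to $\rho(t)$ and include an integral over $\omega$ in the inner product. Then $W=(J,w(f)J)$. With $\ell(x)=\ln[x/(1-x)]$, define

$$
\mathcal E=\big(J,(F-f)[\ell(F)-\ell(f)]J\big)\ge0 .
$$

Because $|(\sqrt w)'|\le\frac12\sqrt{\ell'}$, the Cauchy-Schwarz inequality on the interval between $x$ and $y$ gives

$$
\big[\sqrt{w(x)}-\sqrt{w(y)}\big]^2\le\tfrac14(x-y)[\ell(x)-\ell(y)] .
$$

The triangle inequality then yields $\sqrt W\le(J,w(F)J)^{1/2}+\frac12\sqrt{\mathcal E}$. The map $F$ does not depend on $\omega$. By Plancherel's theorem, $(J,w(F)J)$ is therefore the $g^2$-weighted average of $W_\rho$ over the states $e^{-iKs}\rho(t)e^{iKs}$. By Eq. (11) it is at most $U(t)$, which proves the first inequality.

The second inequality follows from the free-energy balance [17]. That a small entropy production enforces approximate detailed balance was shown for metastable spin systems in Ref. [18]. Here the relevant balance can be computed exactly. In the eigenbasis of $\rho$, the entropy $S$ changes at the rate

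$$
\dot S=\Gamma\sum_{i,a,b}\int d\omega\,|(J_{i\omega})_{ab}|^2\,[(1-f)p_b-fp_a]\ln\frac{p_b}{p_a}=\Gamma\big(J,(F-f)\ell(F)J\big).
$$

Using ${\rm Tr}\,K\mathcal D[J]\rho={\rm Re}\langle J^\dagger[K,J]\rangle$ and Eq. (6), we also have

$$
{\rm Tr}\,K\dot\rho=-\Gamma\,{\rm Re}\big([J,K],(F-f)J\big).
$$

In the eigenbasis of $K$, $(J_{i\omega})_{ab}$ depends on $\omega$ through the factor $e^{-(\omega-E_b+E_a)^2/4\eta^2}$. Hence $[J,K]=\omega J+2\eta^2\partial_\omega J$. An integration by parts in $\omega$ gives

$$
2\,{\rm Re}\big(\partial_\omega J,(F-f)J\big)=\int d\omega\,f'(\omega)A(\omega,t)=-\beta W .
$$

Since $\beta\omega=-\ell(f)$, these relations combine into

$$
\beta\,{\rm Tr}\,K\dot\rho-\dot S=-\Gamma\,(\mathcal E-\beta^2\eta^2W).
$$

For the relative entropy to the instantaneous Gibbs state $\sigma(t)$, this means

$$
\frac{d}{dt}S(\rho\|\sigma)={\rm Tr}\big[(\rho-\sigma)\,\partial_t(\beta K)\big]-\Gamma\,(\mathcal E-\beta^2\eta^2W).
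\tag{16}
$$

The relative entropy starts at zero and is never negative. Integrating Eq. (16) over the ramp completes the proof of Eq. (15).

With $\epsilon=\max_t(\eta/2T)$, Minkowski's inequality turns Eq. (15) into

$$
(1-\epsilon)\,\overline W^{\,1/2}\le\overline U^{\,1/2}+\frac12\Big(\frac{\Sigma}{\Gamma t_{\rm ramp}}\Big)^{1/2}.
\tag{17}
$$

For slow ramps and $\eta\ll T$, the equilibrium bound is thus recovered, with errors per unit volume that do not grow with the size of the system. No gap or relaxation time of the gas appears, so the estimate is unaffected by critical slowing down. Because $\mathcal E\ge0$, its average over any fraction $x$ of the ramp is at most $\overline{\mathcal E}/x$. This covers the formation stage whenever its duration scales with $t_{\rm ramp}$, as found for the slower quenches in Ref. [2].

The same estimate gives a precise meaning to quasi-equilibrium. Let $A^<(\omega,t)=\sum_i\langle J_{i\omega}^\dagger J_{i\omega}\rangle$ be the removal spectrum, and let $\delta=\int|A^<-fA|\,d\omega$ measure the deviation from the Fermi distribution. From $\ell'(x)\ge1/x$ we have $(x-y)^2\le(x+y)(x-y)[\ell(x)-\ell(y)]$. Together with $(J,FJ)=N$ and $(J,fJ)\le N+\delta$, the Cauchy-Schwarz inequality gives $\delta^2\le\mathcal E(2N+\delta)$. Hence

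$$
\delta\le\sqrt{2N\mathcal E}+\mathcal E .
\tag{18}
$$

The fermionic excitations therefore follow the reservoir temperature during most of a slow ramp. Nothing in the argument requires $\rho(t)$ to be close to $\sigma(t)$, so the gas may contain vortices and lack long-range phase coherence.

In conclusion, we have obtained a sharp, model-independent relation between the quasi-condensate number and the spectral weight of a Fermi gas at the chemical potential. It replaces the qualitative inference from preformed pairs to a pseudogap by a quantitative one, and it identifies the limits of that inference. Within the reservoir model of Eq. (14), the relation also holds during a slow quench through the superfluid transition. Measuring the momentum distribution together with $N_0$ would turn growth curves such as those of Ref. [2] into upper bounds on the thermal spectral weight, which could be compared directly with spectroscopy [3]. Extending Eq. (15) to evaporation from an otherwise isolated gas remains open.

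---

[1] Q. Chen, J. Stajic, S. Tan, and K. Levin, Phys. Rep. **412**, 1 (2005).

[2] X.-P. Liu *et al.*, *Dynamic formation of quasicondensate and spontaneous vortices in a strongly interacting Fermi gas*, arXiv:1902.07558.

[3] X. Li *et al.*, Nature **626**, 288 (2024).

[4] S. Jensen, C. N. Gilbreth, and Y. Alhassid, Phys. Rev. Lett. **124**, 090604 (2020).

[5] C. Li *et al.*, arXiv:2603.06102; arXiv:2604.06004.

[6] K. Lee *et al.*, Nat. Phys. **20**, 1570 (2024).

[7] C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).

[8] J. S. Bell, Phys. Lett. **2**, 116 (1962).

[9] M. R. Christiansen, Commun. Math. Phys. **405**, 18 (2024); arXiv:2505.21167.

[10] P. Hauke, M. Heyl, L. Tagliacozzo, and P. Zoller, Nat. Phys. **12**, 778 (2016).

[11] R. K. Malla, A. Weichselbaum, T.-C. Wei, and R. M. Konik, arXiv:2310.05870.

[12] E. Altman and A. Vishwanath, Phys. Rev. Lett. **95**, 110404 (2005).

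[13] *Quantum Memory Fano: Many-Observable Lower Bounds for Quantum Property Estimation with Persistent Memory*, arXiv:2612.21355.

[14] A. A. Abrikosov and L. P. Gor'kov, Sov. Phys. JETP **12**, 1243 (1961).

[15] C.-F. Chen, M. J. Kastoryano, F. G. S. L. Brandão, and A. Gilyén, arXiv:2303.18224; see also E. Mozgunov and D. Lidar, Quantum **4**, 227 (2020).

[16] J. K. Freericks, H. R. Krishnamurthy, and Th. Pruschke, Phys. Rev. Lett. **102**, 136401 (2009).

[17] H. Spohn, J. Math. Phys. **19**, 1227 (1978).

[18] T. Bergamaschi, C.-F. Chen, and U. Vazirani, arXiv:2510.08538; B. Wang, Q. Ye, and C.-F. Chen, arXiv:2610.01538.
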